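\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\inv}{^{-1}}
\newcommand{\go}{{G^{(0)}}}
\newcommand{\ch}[1]{\tilde{1}_{#1}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The Galois correspondence for quasi-Cartan pairs]
{A direct proof of the Galois correspondence for quasi-Cartan pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subseteq A$ be the quasi-Cartan pair of a discrete twist over an ample
Hausdorff groupoid $G$. Brown, Clark and Fuller proved that the intermediate
subalgebras in which $D$ is quasi-Cartan form a lattice isomorphic to that of the
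wide open subgroupoids of $G$. We prove this theorem from the definitions, by one
computation with a normalizer and a compactness argument. No ultrafilters or
reconstruction theorems are needed. We also give short proofs of their
characterizations, for rings and for $C^*$-algebras, of when the correspondence
accounts for all intermediate subalgebras. These characterizations need additional
hypotheses, which we supply.
\end{abstract}

\subjclass[2020]{16S99, 22A22, 46L05}
\keywords{Twisted Steinberg algebra, quasi-Cartan pair, Galois correspondence}

\maketitle

\section{Introduction}

In \cite{BCF}, Brown, Clark and Fuller study the algebras lying between a twisted
Steinberg algebra $A=A_R(G;\Sigma)$ and its subalgebra $D=A_R(\go)$. Suppose that
$(A,D)$ is a quasi-Cartan pair in the sense of \cite{A+8}. Their main theorem
\cite[Theorem~5.5]{BCF} says that taking supports is a lattice isomorphism from the
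algebras $D\subseteq C\subseteq A$ with $(C,D)$ quasi-Cartan onto the wide open
subgroupoids of $G$.\footnote{All numbering from \cite{BCF}, and all comments on its
statements, refer to the preprint of November 2024. The journal version has not been
compared with it.} Their proof uses both reconstruction theorems of \cite{A+8}: one
realizes $C$ as the algebra of a twist of ultrafilters, and the other identifies
$\Sigma$ with the twist of ultrafilters of $A$. It then embeds the first twist in the
second by comparing ultrafilters in two inverse semigroups. Since the elements of $C$
are already functions on $\Sigma$, one may ask:

\begin{ques}
Can the correspondence be read off directly from these functions?
\end{ques}

We do this in Theorem~\ref{thm:galois}, for all coefficient rings and twists allowed
in \cite{BCF}. Suppose that a normalizer $n$ has the constant value $\lambda\neq0$ on
a compact open bisection of $\Sigma$, and let $u\in A$ be the characteristic function
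of that bisection. The quasi-Cartan axiom, applied to $u^\dagger n$, gives an
idempotent $e\in D$ such that
\[
(uu^\dagger)\,n\,e=\lambda u .
\]
This identity forces $\lambda$ to be invertible, so any intermediate subalgebra
containing $n$ contains $u$. The theorem then follows by compactness.

The other principal results of \cite{BCF} characterize, through the class of
I2I-groupoids, when every intermediate subalgebra comes from a subgroupoid. We observe
that $G$ is I2I exactly when an arrow that is not a unit is determined by its range
and source. This gives sufficiency by cutting down with elements of $D$. For
necessity, a single fixed-point algebra serves for both rings and $C^*$-algebras. The
ring-theoretic statement in \cite{BCF} fails for upper triangular matrices
(Example~\ref{ex:triangular}), and Theorem~\ref{thm:pure} is a corrected version.

Several of the ingredients are known. The model for the correspondence is
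\cite[Theorem~3.3]{BEFPR}, whose proof invokes Renault's reconstruction theorem
\cite{Ren08}. Extracting coefficients with a normalizer and a conditional expectation
is a standard device; see \cite[Section~4]{BEFPR} and \cite[Remark~A.5]{BCF}. Patching
arguments like Lemma~\ref{lem:patch} appear in \cite[Proposition~9.1]{BCF} and, for
untwisted $C^*$-algebras, in \cite[Section~3]{LQH}. The former is the closest
antecedent of our argument. It relies on the local bisection hypothesis and the
description of normalizers in \cite[Proposition~8.6]{A+8}, from which
Lemma~\ref{lem:key} could also be deduced. Our contribution is to obtain that lemma
straight from the axiom, and to show that the correspondence needs nothing more.

Sections~\ref{sec:prelim}--\ref{sec:qc} contain the definitions and their first
consequences. Section~\ref{sec:galois} proves the Galois correspondence; up to that
point no result from the literature is used. Section~\ref{sec:pure} treats purely
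quasi-Cartan inclusions, and Section~\ref{sec:cstar} treats $C^*$-algebras.

\section{Preliminaries}\label{sec:prelim}

Let $R$ be a commutative ring with $1\neq0$. We give $R$ and its unit group
$R^\times$ the discrete topology.

\subsection{Groupoids}
The groupoid $G$ is always nonempty, locally compact, Hausdorff and \'etale, with
range and source maps $r$ and $s$. Thus $\go$ is clopen, and products of open sets are
open. A \emph{bisection} is a set on which $r$ and $s$ are injective, and $G$ is
\emph{ample} if the compact open bisections form a basis. A subgroupoid is \emph{wide}
if it contains $\go$. For $V,W\subseteq\go$ and $B\subseteq G$ we write
$VB=r\inv(V)\cap B$ and $BW=B\cap s\inv(W)$, omitting braces around singletons.

\subsection{Discrete twists}
A \emph{discrete twist} over an ample groupoid $G$ \cite{A+5} is a locally trivial
central extension of topological groupoids
\[
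R^\times\times\go\longrightarrow\Sigma\stackrel{q}{\longrightarrow}G .
\]
So $q$ is a covering map, which we use to identify the unit spaces, and $\Sigma$ is
ample and Hausdorff. The group $R^\times$ acts freely and transitively on each fibre of
$q$, with $(t\sigma)\tau=\sigma(t\tau)=t(\sigma\tau)$. The letters $X$ and $Y$ always
denote compact open bisections of $\Sigma$. The map $q$ carries each of them
homeomorphically onto a compact open bisection of $G$.

\section{Twisted Steinberg algebras}

In Sections~3--\ref{sec:pure}, $\Sigma\to G$ is a discrete twist over an ample
groupoid. The algebra $A=A_R(G;\Sigma)$ consists of the locally constant functions
$a\colon\Sigma\to R$ such that $a(t\sigma)=t\inv a(\sigma)$ for $t\in R^\times$, and
such that the open set $S_a=\{q(\sigma):a(\sigma)\neq0\}$ is compact. The product is
\[
(ab)(\sigma)=\sum_{\gamma\in r(\sigma)G}a(\tilde\gamma)\,b(\tilde\gamma\inv\sigma),
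\]
where $\tilde\gamma$ is any lift of $\gamma$. In particular $S_{ab}\subseteq S_aS_b$.
For $U\subseteq G$ and $C\subseteq A$, put
\[
A(U)=\{a\in A:S_a\subseteq U\}\qquad\text{and}\qquad G_C=\bigcup_{c\in C}S_c .
\]
If $H$ is an open subgroupoid, then $A(H)$ is the subalgebra $A_R(H;q\inv(H))$. We
write $D=A(\go)$. Restriction to the unit space identifies $D$ with the locally
constant, compactly supported functions on $\go$ under pointwise operations. It is
spanned by the idempotents $1_V$, for $V\subseteq\go$ compact open, and these are local
units for $A$. Let $\Delta\colon A\to D$ be the projection given by the decomposition
$A=D\oplus A(G\setminus\go)$ into $D$-bimodules.

Define $\ch{X}\in A$ to be $t\inv$ on $tX$ for each $t\in R^\times$, and zero
elsewhere. If one factor of a product is $\ch{X}$, then the convolution sum has at
most one nonzero term. Hence, for $\sigma\in X$ and $\tau$ composable with $\sigma$ on
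the relevant side,
\begin{equation}\label{eq:shift}
(\ch{X}a)(\sigma\tau)=a(\tau),\qquad (a\ch{X})(\tau\sigma)=a(\tau),\qquad
\ch{X}\ch{Y}=\ch{XY}.
\end{equation}
In particular, $\Delta(\ch{X\inv}a)$ is supported in $s(X)$, and
\begin{equation}\label{eq:coeff}
\Delta(\ch{X\inv}a)(s(\sigma))=a(\sigma)\qquad\text{for }\sigma\in X.
\end{equation}

\begin{lem}\label{lem:patch}
Let $U\subseteq G$ be open, and let $M\subseteq A$ be an $R$-submodule with
$DM\subseteq M$. If the sets $q(X)$ with $\ch{X}\in M$ cover $U$, then
$A(U)\subseteq M$. In particular, $A(U)=\spn\{\ch{X}:q(X)\subseteq U\}$.
\end{lem}

\begin{proof}
The property $\ch{X}\in M$ passes to compact open subsets $Y\subseteq X$, because
$\ch{Y}=1_{r(Y)}\ch{X}$. Given $a\in A(U)$, we can therefore cover $S_a$ by finitely
many sets $q(X_i)$ such that $\ch{X_i}\in M$ and $a$ has a constant value $\lambda_i$
on $X_i$. Removing $\bigcup_{j<i}q\inv(q(X_j))$ from each $X_i$ makes the cover
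disjoint, and then $a=\sum_i\lambda_i\ch{X_i}\in M$. For the last statement, take $M$
to be the span.
\end{proof}

\section{Quasi-Cartan inclusions}\label{sec:qc}

An \emph{intermediate subalgebra} is an $R$-subalgebra $C$ with
$D\subseteq C\subseteq A$. Its set of \emph{normalizers} $N(C,D)$ consists of those
$n\in C$ for which some $k\in C$ satisfies
\[
nkn=n,\qquad knk=k,\qquad nDk\cup kDn\subseteq D .
\]
Since $D$ contains local units, $nk$ and $kn$ lie in the commutative algebra $D$. If
$k'$ is another choice for $k$, it follows that $k=(kn)(k'n)k=k'nk=k'(nk')(nk)=k'$, so
we may write $n^\dagger=k$. A product $mn$ of normalizers is a normalizer with
$(mn)^\dagger=n^\dagger m^\dagger$, because $m^\dagger m$ commutes with $nn^\dagger$.
Each idempotent $e\in D$ is a normalizer with $e^\dagger=e$. By \eqref{eq:shift}, each
$\ch{X}$ is a normalizer with $\ch{X}^\dagger=\ch{X\inv}$.

For the pairs considered here, \cite[Definition~3.3]{A+8} reads as follows; its other
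requirements on $D$ were noted in the previous section.

\begin{defn}\label{def:qc}
Let $C$ be an intermediate subalgebra. The pair $(C,D)$ is \emph{quasi-Cartan} if
\begin{enumerate}
\item $\lambda e\neq0$ for all nonzero $\lambda\in R$ and nonzero idempotents $e\in D$;
\item $C=\spn N(C,D)$; and
\item there is an $R$-linear $D$-bimodule projection $E\colon C\to D$ that is
\begin{itemize}
\item \emph{faithful}: if $0\neq c\in C$, then $E(nc)\neq0$ for some $n\in N(C,D)$; and
\item \emph{implemented by idempotents}: for each $n\in N(C,D)$ there is an idempotent
$e\in D$ with $E(n)=ne=en=ene$.
\end{itemize}
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:basic}
If $(A,D)$ is quasi-Cartan, then $1$ is the only nonzero idempotent of $R$, and
$E=\Delta$.
\end{lem}

\begin{proof}
If $t\in R$ is a nonzero idempotent and $V\neq\emptyset$, then $t1_V$ is a nonzero
idempotent annihilated by $1-t$, so $t=1$. If $q(X)$ misses $\go$, then
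$E(\ch{X})=\ch{X}e$ is supported both in $\go$ and in $q(X)$, so it is zero. By
Lemma~\ref{lem:patch}, $E$ vanishes on $A(G\setminus\go)$.
\end{proof}

\section{Galois correspondence}\label{sec:galois}

\begin{lem}\label{lem:key}
Suppose that $(A,D)$ is quasi-Cartan, that $n\in N(A,D)$, and that $n(\sigma)\neq0$.
Then $n(\sigma)\,n^\dagger(\sigma\inv)=1$, and $\ch{X}\in DnD$ for some $X$ containing
$\sigma$.
\end{lem}

\begin{proof}
Choose $X\ni\sigma$ on which $n$ has the constant value $\lambda=n(\sigma)$, and put
$u=\ch{X}$. By \eqref{eq:coeff}, $\Delta(u^\dagger n)=\lambda u^\dagger u$. Since
$u^\dagger n$ is a normalizer, Lemma~\ref{lem:basic} also gives
$\Delta(u^\dagger n)=u^\dagger ne$ for some idempotent $e\in D$. Multiplying on the
left by $u$, we obtain
\begin{equation}\label{eq:key}
m:=(uu^\dagger)\,n\,e=\lambda u .
\end{equation}
Now $m$ is a normalizer with $m^\dagger=en^\dagger(uu^\dagger)$, so
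$m=mm^\dagger m=mn^\dagger m$. That is, $\lambda u=\lambda^2un^\dagger u$. Evaluating at
$\sigma=\sigma\sigma\inv\sigma$ with \eqref{eq:shift} gives
$\lambda=\lambda^2n^\dagger(\sigma\inv)$. Thus $\lambda n^\dagger(\sigma\inv)$ is a
nonzero idempotent of $R$, and so it equals $1$. Dividing \eqref{eq:key} by $\lambda$
shows that $u\in DnD$.
\end{proof}

\begin{thm}[{\cite[Theorem~5.5]{BCF}}]\label{thm:galois}
Let $R$ be a commutative ring with identity, and let $\Sigma\to G$ be a discrete twist
over an ample Hausdorff groupoid such that $(A,D)=(A_R(G;\Sigma),A_R(\go))$ is
quasi-Cartan. Then $C\mapsto G_C$ is a lattice isomorphism from the intermediate
subalgebras $C$ with $(C,D)$ quasi-Cartan onto the wide open subgroupoids of $G$. Its
inverse is $H\mapsto A(H)$.
\end{thm}

\begin{proof}
Suppose that $(C,D)$ is quasi-Cartan. The set $G_C$ is open and contains $\go$. Let
$\gamma=q(\sigma)\in G_C$. As $C$ is spanned by its normalizers, some $n\in N(C,D)$ has
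$n(\sigma)\neq0$. By Lemma~\ref{lem:key}, $\gamma\inv\in S_{n^\dagger}\subseteq G_C$,
and $\gamma\in q(X)$ for some $X$ with $\ch{X}\in C$. If $\eta\in G_C$ has
$r(\eta)=s(\gamma)$ and $Y$ is chosen for $\eta$ in the same way, then
$\ch{XY}=\ch{X}\ch{Y}\in C$, so $\gamma\eta\in G_C$. Hence $G_C$ is a wide open
subgroupoid, and $C=A(G_C)$ by Lemma~\ref{lem:patch}.

Conversely, let $H$ be a wide open subgroupoid. The intermediate subalgebra $A(H)$ is
spanned by the functions $\ch{X}$ with $q(X)\subseteq H$, so $G_{A(H)}=H$. These
functions lie in $N(A(H),D)$ because $H=H\inv$. The restriction of $\Delta$ to $A(H)$
is faithful by \eqref{eq:coeff}, and it is implemented by idempotents because
$N(A(H),D)\subseteq N(A,D)$. So $(A(H),D)$ is quasi-Cartan.

The two maps are therefore mutually inverse, and both preserve inclusions. The wide
open subgroupoids form a lattice, since the intersection of two of them and the
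subgroupoid they generate are open. An order isomorphism with a lattice is a lattice
isomorphism.
\end{proof}

\section{Purely quasi-Cartan inclusions}\label{sec:pure}

In \cite{BCF}, $(A,D)$ is called \emph{purely quasi-Cartan} if $(C,D)$ is quasi-Cartan
for every intermediate subalgebra $C$. A groupoid $G$ is called \emph{I2I} if, for
units $v$ and $w$, $|wGv|>1$ implies that $w=v$, $vG=Gv=vGv$ and $|vGv|=2$.

\begin{example}\label{ex:triangular}
Let $R$ be a field and let $G$ be the full equivalence relation on two points, with
the trivial twist. Then $G$ is principal, hence I2I, and $D$ is the diagonal of
$A=M_2(R)$. If $C$ is the algebra of upper triangular matrices, then $G_C$ is not closed
under inversion, so $(C,D)$ is not quasi-Cartan. The matrix unit $e_{12}$ belongs to
$C\cap N(A,D)$ but not to $N(C,D)$.
\end{example}

Thus \cite[Theorems~7.4 and~8.11, Corollary~8.12]{BCF} need a hypothesis on $C$ that
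plays the role of self-adjointness. We call $C$ \emph{$\dagger$-closed} if
$n^\dagger\in C$ for all $n\in C\cap N(A,D)$. One must also assume that $(A,D)$ itself
is quasi-Cartan, which fails for the I2I-groupoid $\mathbb Z/2\mathbb Z$ over
$\mathbb C$. Finally, $R$ need not be a field when $A=D$.

\begin{lem}\label{lem:i2i}
A groupoid $G$ is I2I if and only if $(r,s)$ is injective on $G\setminus\go$. If $G$ is
not I2I, then some subgroupoid $L$ with at most two units has an automorphism $\phi$
that fixes the units and interchanges two distinct arrows $\alpha$ and $\beta$.
\end{lem}

\begin{proof}
In an I2I-groupoid each set $wGv$ contains at most one non-unit. Conversely, assume
injectivity and let $|wGv|>1$. Then $w=v$ and $vGv=\{v,g\}$. If $\gamma\in Gv$ had
range other than $v$, then $\gamma$ and $\gamma g$ would violate injectivity. So
$Gv=vGv$, and $vG=vGv$ by inversion.

Now suppose that $wGv$ contains two distinct non-units. If $w=v$, then the group $vGv$
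has more than two elements. It therefore contains a cyclic group $L$ of order greater
than two (possibly infinite), or a Klein four-group $L$. Let $\phi$ be inversion in the
first case, and the exchange of two generators in the second. If $w\neq v$, call the
two arrows $\alpha$ and $\beta$. Put $g=\alpha\inv\beta$, $t_v=t_v'=v$, $t_w=\alpha$ and
$t_w'=\beta$, and take
\[
L=\{t_xg^kt_y\inv:x,y\in\{v,w\},\ k\in\mathbb Z\},\qquad
\phi(t_xg^kt_y\inv)=t_x'g^{-k}(t_y')\inv .
\]
This homomorphism interchanges the generators $\alpha$ and $\beta=\alpha g$ of $L$.
\end{proof}

When the twist is trivial, we regard the elements of $A$ as functions on $G$.

\begin{lem}\label{lem:fixed}
Suppose that the twist is trivial, and let $L,\phi,\alpha,\beta$ be as in
Lemma~\ref{lem:i2i}. Put $Z=L^{(0)}G\cup GL^{(0)}$. Then
\[
C_\phi=\{a\in A:a=0\text{ on }Z\setminus L,\text{ and }a\circ\phi=a\text{ on }L\}
\]
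is an intermediate subalgebra, and it contains a function that is nonzero at $\alpha$.
\end{lem}

\begin{proof}
Since $\phi$ fixes the units, $D\subseteq C_\phi$. Let $a,b\in C_\phi$, and suppose that
$\eta\zeta\in Z$ and $a(\eta)b(\zeta)\neq0$. One of $\eta,\zeta$ lies in $Z$, hence in
$L$. Then $s(\eta)=r(\zeta)\in L^{(0)}$, so the same holds for the other. Thus $ab$
vanishes on $Z\setminus L$, and $(ab)|_L$ is the convolution of $a|_L$ and $b|_L$ on
$L$, which is $\phi$-invariant. Finally, a bisection meets $Z$ in a finite set. So
$\alpha$ and $\beta$ have compact open neighborhoods $B$ and $B'$ with
$B\cap Z=\{\alpha\}$ and $B'\cap Z=\{\beta\}$, and $1_B+1_{B'}\in C_\phi$.
\end{proof}

\begin{thm}[{cf.\ \cite[Theorem~8.11, Corollary~8.12]{BCF}}]\label{thm:pure}
Suppose that $(A,D)$ is quasi-Cartan and $A\neq D$. Consider the statements:
\begin{enumerate}
\item $R$ is a field and $G$ is I2I;
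\item $C=A(G_C)$ for every intermediate subalgebra $C$;
\item $(C,D)$ is quasi-Cartan for every $\dagger$-closed intermediate subalgebra $C$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If the twist is trivial, all three are
equivalent.
\end{thm}

\begin{proof}
Assume (1), and let $\gamma\in S_c\setminus\go$ with $c\in C$. Subtracting $\Delta(c)$,
we may suppose that $S_c$ misses $\go$. Choose $X$ with $\gamma\in q(X)$ on which $c$ is
a constant $\lambda\neq0$. By Lemma~\ref{lem:i2i}, the compact set
$(r,s)(S_c\setminus q(X))$ misses $(r(\gamma),s(\gamma))$, and so it misses a compact
open neighborhood $V\times W$ of that point. Then
$\ch{VXW}=\lambda\inv1_Vc1_W\in C$. Since also $D\subseteq C$, Lemma~\ref{lem:patch}
gives (2).

Assume (2), and let $C$ be $\dagger$-closed. If $q(X),q(Y)\subseteq G_C$, then $C$
contains $\ch{XY}$ and $\ch{X\inv}$. So $G_C$ is a wide open subgroupoid, and
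Theorem~\ref{thm:galois} gives (3).

Finally, suppose that the twist is trivial and that (1) fails. By
Theorem~\ref{thm:galois}, it is enough to find a $\dagger$-closed $C\neq A(G_C)$.
Lemma~\ref{lem:key}, applied to $n$ and to $n^\dagger$, shows that
\begin{equation}\label{eq:dagger}
S_{n^\dagger}=S_n\inv\qquad\text{and}\qquad
n^\dagger(\gamma\inv)=n(\gamma)\inv\quad\text{for }\gamma\in S_n .
\end{equation}
If $R$ has a nonzero proper ideal $I$, take $C=D+IA$. Then $G_C=G$ and $C\neq A$. By
\eqref{eq:dagger}, any $n\in C\cap N(A,D)$ lies in $D$, and so does $n^\dagger$. If $G$
is not I2I, take $C=C_\phi$, which is $\dagger$-closed by \eqref{eq:dagger}. Since $G_C$
is an open set containing $\alpha$, some element of $A(G_C)$ takes different values at
$\alpha$ and $\beta$. No element of $C$ does.
\end{proof}

\begin{rmk}
The cut-down $1_Vc1_W$ and the algebra $D+IA$ come from
\cite[Lemma~8.10, Example~7.2]{BCF}. The algebra $C_\phi$ replaces the separate
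constructions in \cite[Proposition~8.2, Lemma~8.4, Proposition~8.5]{BCF}, and does not
need their assumption that $1\neq-1$. For $L=\mathbb Z$, its $C^*$-analogue is an
example in \cite[Section~3]{LQH}.
\end{rmk}

\begin{rmk}
Under the hypotheses of Theorem~\ref{thm:pure}, with trivial twist, $(A,D)$ is purely
quasi-Cartan in the literal sense if and only if $R$ is a field and $G$ is a bundle of
groups of order at most two. Indeed, an arrow with distinct range and source has an
open neighborhood $B$ with $r(B)\cap s(B)=\emptyset$. Then $A(\go\cup B)$ is an
intermediate subalgebra whose support is not closed under inversion. Together with
$(3)\Rightarrow(1)$, this proves necessity. Sufficiency follows from
$(1)\Rightarrow(2)$ and Theorem~\ref{thm:galois}, as every arrow is its own inverse.
\end{rmk}

\section{Intermediate subalgebras in $C^*$-Cartan inclusions}\label{sec:cstar}

Now let $\Sigma\to G$ be a twist by $\mathbb T$, where $G$ need not be ample, and put
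$A=C_r^*(G;\Sigma)$ and $D=C_0(\go)$. Here a normalizer is an element $n$ with
$nDn^*\cup n^*Dn\subseteq D$. For an intermediate $C^*$-algebra $C$, the pair $(C,D)$ is
\emph{Cartan} if $D$ is maximal abelian in $C$, contains an approximate unit for $C$,
and is the range of a faithful conditional expectation on $C$, and if the normalizers in
$C$ span a dense subspace. The first three conditions pass from $A$ to $C$. We use the
following standard facts, writing $h\cdot a$ for a pointwise product.

\begin{enumerate}
\item[(F1)] The elements of $A$ can be identified with continuous sections of the line
bundle of $\Sigma$, so that the usual formulas for convolution and involution hold and
$\|a\|_\infty\le\|a\|$. The two norms agree on sections compactly supported in an open
bisection. Restriction to $\go$ is a conditional expectation $\Delta\colon A\to D$. See
\cite[Section~4]{Ren08} and \cite[Section~2]{BFPR}.
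\item[(F2)] The pair $(A,D)$ is Cartan if and only if $G$ is effective, meaning that
the interior of its isotropy is $\go$. In that case $n\in A$ is a normalizer if and
only if $\{\gamma:n(\gamma)\neq0\}$ is a bisection. See \cite[Section~4]{Ren08} and
\cite{B+6}.
\item[(F3)] If $G$ is amenable, then each $a\in A$ is a norm limit of sections
$h\cdot a$ with $h\in C_c(G)$. This comes from \cite[Theorem~5.6.18]{BO} and
\cite[Lemma~4.2]{Tak}; see the proof of \cite[Theorem~4.2]{BEFPR}.
\end{enumerate}

For principal groupoids, the next lemma is a known step in the spectral theorem for
bimodules of Muhly and Solel and of Yan, Chen and Xu; see \cite[Section~3]{LQH}.
Contractive bimodule operations are used in a similar way in \cite{KU}. The proof below
treats I2I-groupoids directly, whereas \cite{BCF} reduces to the principal case
\cite[Theorem~4.5]{BEFPR}.

\begin{lem}\label{lem:mult}
Let $G$ be I2I, and let $C$ be an intermediate $C^*$-algebra. Then $h\cdot a\in C$ for
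all $a\in C$ and $h\in C_c(G)$.
\end{lem}

\begin{proof}
Since $h\cdot\Delta(a)\in D$, we may assume that $\Delta(a)=0$. By linearity and a
partition of unity, we may also assume that $0\le h\le1$ and that $\supp h$ lies in an
open bisection $B\subseteq G\setminus\go$. Given $\varepsilon>0$, choose a continuous
section $f$ with compact support $K\subseteq G\setminus\go$ and $\|a-f\|<\varepsilon$.

By Lemma~\ref{lem:i2i}, the compact set $(r,s)(K\setminus B)$ misses $(r,s)(B)$. So we
can cover $\supp h$ by finitely many open sets $B_i\subseteq B$ such that
$r(B_i)\times s(B_i)$ misses $(r,s)(K\setminus B)$. Write $h=\sum_ih_i$ with
$0\le h_i\in C_c(B_i)$, and define $d_i\in C_c(r(B_i))$ and $d_i'\in C_c(s(B_i))$ by
\[
d_i(r(\gamma))=d_i'(s(\gamma))=h_i(\gamma)^{1/2}\qquad\text{for }\gamma\in B .
\]
The row $(d_i)$ and the column $(d_i')$ have norm at most one, so
$T(b)=\sum_id_ibd_i'$ is a contraction on $A$. The section $T(f)$ equals $h\cdot f$ on
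$B$ and vanishes off $B$, so $T(f)=h\cdot f$. By (F1),
\[
\|T(a)-h\cdot a\|\le\|T(a-f)\|+\|h\cdot(f-a)\|_\infty<2\varepsilon .
\]
Since $T(a)\in C$ and $C$ is closed, $h\cdot a\in C$.
\end{proof}

The final theorem assumes that $(A,D)$ is Cartan. This hypothesis is omitted from the
corresponding statements in \cite{BCF}, but the case $C=A$ shows that it is needed.

\begin{thm}[{cf.\ \cite[Theorem~10.3, Corollary~10.7]{BCF}}]
Let $\Sigma\to G$ be a twist over an amenable locally compact Hausdorff \'etale
groupoid, and suppose that $(A,D)$ is Cartan. If $G$ is I2I, then $(C,D)$ is Cartan for
every intermediate $C^*$-algebra $C$. If the twist is trivial, the converse holds.
\end{thm}

\begin{proof}
Let $G$ be I2I and let $a\in C$. By (F3) and a partition of unity, $a$ is in the closed
span of the sections $h\cdot a$ with $h$ compactly supported in an open bisection. These
are normalizers by (F2), and they lie in $C$ by Lemma~\ref{lem:mult}. So $(C,D)$ is
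Cartan.

Suppose that the twist is trivial and that $G$ is not I2I. Define
$C_\phi\subseteq C_r^*(G)$ by the formula in Lemma~\ref{lem:fixed}. It is closed and
self-adjoint by (F1). The proof of that lemma, with bump functions in place of $1_B$ and
$1_{B'}$, shows that $C_\phi$ is an intermediate algebra with an element that is nonzero
at $\alpha$. However, every normalizer $n\in C_\phi$ vanishes at $\alpha$ by (F2),
because $n(\alpha)=n(\beta)$ and $s(\alpha)=s(\beta)$. So $(C_\phi,D)$ is not Cartan.
\end{proof}

\end{document}
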